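\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\A}{{\rm A}}
\newcommand{\B}{{\rm B}}
\newcommand{\C}{{\rm C}}

\begin{document}
\title{Proper Supersolids of Hard-Core Bosons on the Graphs of Catalan Solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ultracold bosons held at the vertices of a polyhedron offer a small-scale setting for the competition between crystalline order and condensation. For the hard-core extended Bose-Hubbard model on the tetrakis hexahedron and the pentakis dodecahedron, a numerical solution of the decoupling approximation has revealed a wide supersolid region, whose density has however the full symmetry of the graph. We here study the same mean-field energy analytically, with an independent order parameter at every node, and ask when a condensate breaks this symmetry spontaneously. We settle the question for all thirteen Catalan solids: such a ``proper'' supersolid is the ground state in some region of parameters if and only if an edge joins two equivalent vertices, as happens in seven cases. These include the two solids studied before, whose published phase diagrams are therefore incomplete. For the tetrakis hexahedron we obtain the exact extent of the symmetry-breaking insulating lobe, and prove that the whole lower half of its boundary, so far reported as first-order, is a continuous transition along a cubic curve. The classification carries over to the exact quantum ground state in the limit where each node hosts many traps.
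\end{abstract}
\maketitle

\section{Introduction}

Optical lattices have turned the Bose-Hubbard (BH) model~\cite{Fisher} into a description of actual experiments~\cite{Jaksch,Greiner}, and optical tweezers now allow atoms to be arranged in almost arbitrary three-dimensional patterns~\cite{Barredo}. It is then natural to ask which graphs favor a supersolid, i.e., a state that is condensed and crystalline at the same time~\cite{Matsuda,Liu}. For hard-core bosons with nearest-neighbor hopping and repulsion the answer is delicate. A supersolid exists on the triangular lattice~\cite{Murthy,Wessel}, whereas on the square lattice it gives way to phase separation~\cite{Batrouni}, unless further couplings such as second-neighbor hopping are added~\cite{Chen}. Among finite graphs, the decoupling approximation (DA)~\cite{Sheshadri} yields a supersolid on the dodecahedron but not on the cube~\cite{Prestipino1}.

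Prestipino~\cite{Prestipino2} extended the latter study to two Catalan solids, the tetrakis hexahedron (TH) and the pentakis dodecahedron (PD). He divided the nodes in three sets, A, B, and C, and solved the DA equations numerically. Besides insulating lobes he found a single, wide supersolid (SS) region, which he traced to the presence of inequivalent nodes. The lobes where B and C are differently occupied were reported to melt through first-order transitions. Later work has considered the PD with unequal repulsions on short and long edges, where the same numerical scheme gives several supersolid regions~\cite{DeGregorio}, the PD without hopping~\cite{Cinti}, and small planar grids~\cite{Costa}. On the rigorous side, the minimizer of the one-site mean-field functional of the original BH model has just been shown to be unique~\cite{Farhat}. That functional has no intersite repulsion, and hence no room for crystalline order.

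The SS of Ref.~\cite{Prestipino2} has equal densities on any two nodes related by a symmetry of the polyhedron. Its modulation is thus imposed by the graph. We call {\em proper supersolid} (PSS) a condensed ground state whose density is {\em not} invariant under the point group. This is the counterpart of a lattice supersolid, and it does not appear in the phase diagrams of Ref.~\cite{Prestipino2}. Our main result, proved within the DA without any sublattice assumption, is the following:
\begin{quote}
{\em If a Catalan solid has an edge joining two equivalent vertices, then all ground states are proper supersolids in a non-empty open region of the hopping--chemical potential plane. If it has no such edge, then every ground state at non-zero hopping has the full symmetry of the solid.}
\end{quote}
Table I lists the thirteen cases. Unequal coordination, which is common to all of them, is therefore not enough for a PSS. On the other hand, both the TH and the PD host PSS regions that have gone unnoticed. For the TH we also locate the melting of the symmetry-breaking solid exactly.

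The paper proceeds as follows. Section 2 introduces the model and a few general properties of its mean-field energy. Results are in Section 3: we treat the TH in Section 3.A and the PD in Section 3.B, complete the classification in Section 3.C, and transfer it to an exact quantum ground state in Section 3.D. Section 4 contains our conclusions. The longer estimates are gathered in four appendices.

\section{Model and theory}
\setcounter{equation}{0}
\renewcommand{\theequation}{2.\arabic{equation}}

We consider hard-core bosons on a finite connected graph with $L$ edges $\langle i,j\rangle$,
\be
H=-t\sum_{\langle i,j\rangle}\big(a_i^\dagger a_j+a_j^\dagger a_i\big)+V\sum_{\langle i,j\rangle}n_in_j-\mu\sum_in_i\,,
\label{2-1}
\ee
where $t>0$ and $V>0$. From now on $V=1$. At zero temperature the DA amounts to minimizing $\langle H\rangle$ over product states (see Appendix B of Ref.~\cite{Prestipino2}). Since aligning the phases of the $\langle a_i\rangle$ never raises the energy, the function to be minimized is
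\be
E=\sum_{\langle i,j\rangle}\big(\rho_i\rho_j-2t\phi_i\phi_j\big)-\mu\sum_i\rho_i\,,\qquad\phi_i=\sqrt{\rho_i(1-\rho_i)}\,,
\label{2-2}
\ee
with one density $\rho_i\in[0,1]$ for each node. Until Section 3.D, ``ground state'' means a point of absolute minimum of $E$. We write $\Omega$ for the minimum of $E$, $\Omega_0$ for its minimum over Fock states (all $\rho_i=0$ or 1), and $\Omega_{\rm s}$ for its minimum over {\em symmetric} states (equal $\rho_i$ on equivalent nodes). We shall rely on four properties.

(a) {\em A ground state is either a Fock state or is condensed, with $\phi_i>0$ at every node.} Let $R_i$ and $F_i$ be the sums of $\rho_j$ and $\phi_j$ over the neighbors of $i$. The terms of $E$ that contain $\rho_i$ are $(R_i-\mu)\rho_i-2tF_i\phi_i$, with minimum value
\be
\frac{1}{2}\Big[R_i-\mu-\sqrt{(R_i-\mu)^2+4t^2F_i^2}\,\Big]\,.
\label{2-3}
\ee
For $F_i>0$ the minimum point is unique and lies inside $(0,1)$. Hence $\phi>0$ spreads from one node to the whole graph.

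(b) {\em In a ground state, each $\rho_i$ is the only minimizer of $E$ at fixed values of the other densities.} For condensed states this was just shown. Take instead a Fock state of energy $\Omega_0$, where changing the occupancy of node $i$ costs $\epsilon_i=|R_i-\mu|$. Moving each $\rho_i$ by $\lambda^2f_i^2$ into the interval, with $f_i\ge 0$, gives $E=\Omega_0+\lambda^2Q+O(\lambda^4)$, where
\be
Q=\sum_i\epsilon_if_i^2-2t\sum_{\langle i,j\rangle}f_if_j\,.
\label{2-4}
\ee
We call the Fock state {\em unstable} if $Q$ takes a negative value (the sign of the $f_i$ is immaterial, since $|f_i|$ does at least as well). If some $\epsilon_i$ vanishes, then $f_i=1$ and a small $f_j$ on a neighbor give $Q<0$ for every $t>0$. A Fock ground state thus has all $\epsilon_i>0$, which proves (b).

(c) {\em If a Fock state of energy $\Omega_0$ is unstable and $\Omega_{\rm s}\ge\Omega_0$, then all ground states are PSS, at that point $(t,\mu)$ and in a neighborhood of it.} Indeed $\Omega<\min(\Omega_0,\Omega_{\rm s})$, and this strict inequality persists nearby by continuity. A ground state is then neither a Fock state nor symmetric, and by (a) it is condensed.

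(d) The mirror planes of the group $W=T_d$, $O_h$, or $I_h$ cut the sphere into congruent triangles. Each triangle has one corner of each of three types, and $W$ acts transitively on the corners of a given type. Suppose that the nodes of the graph are all the corners of two or three types, and that its edges are all the sides of certain types. {\em Then every ground state is invariant under $W$.}

To see this we share the energy among triangles, a device familiar from frustrated magnets~\cite{Wannier}. Each side belongs to two triangles and each corner of type $a$ to a fixed number $c_a$ of them. Therefore $E$ is a sum over triangles of one and the same function,
\be
w(\rho_1,\rho_2,\rho_3)=\frac{1}{2}\sum_{{\rm edges}\ ab}\big(\rho_a\rho_b-2t\phi_a\phi_b\big)-\mu\sum_a\frac{\rho_a}{c_a}\,,
\label{2-5}
\ee
where a corner that is not a node is omitted. Any minimizer of $w$, repeated on all triangles, is a ground state. Consequently every ground state minimizes $w$ on every triangle. Now let two triangles with a common side carry $(\rho_1,\rho_2,\rho_3)$ and $(\rho_1,\rho_2,\rho_3')$. In the ground state obtained by repeating the first triple, $E$ depends on a single node of type 3 through $c_3w(\rho_1,\rho_2,\cdot)$. By (b) this function has only one minimizer, so that $\rho_3'=\rho_3$. Passing from triangle to triangle proves (d).

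We finally note that a uniform condensate is stationary only if $z_i[\rho-t(1-2\rho)]=\mu$ at every node, $z_i$ being the coordination. As soon as two $z_i$ differ, this requires $\mu=0$. The disappearance of the superfluid observed in Ref.~\cite{Prestipino2} thus occurs on every graph that is not regular, and carries no information about the PSS.

\begin{table}
\caption{The thirteen Catalan graphs. The second column gives the size and, in brackets, the coordination of each class of equivalent nodes. A star marks a class that contains two adjacent nodes. The last column gives points where all ground states are proved to be PSS (with $V=1$ and $t>0$). The function $t_c(\mu)$ is defined in Section 3.A.}
\begin{center}
\begin{tabular}{lll}
\hline\hline
solid & nodes & proper supersolid\\
\hline
tetrakis hexahedron & $6[4]+8[6]^*$ & just above $t_c(\mu)$, $\mu\in(3,\frac92]\cup[\frac{23}{4},6)$\\
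pentakis dodecahedron & $12[5]+20[6]^*$ & $\mu=3+9t^2$, $t\le 1/10$\\
 & & $\mu=6-5t^2$, $t\le 1/40$\\
triakis tetrahedron & $4[3]+4[6]^*$ & $\mu=4$, $t\le 1/27$\\
triakis octahedron & $8[3]+6[8]^*$ & $\mu=6$, $t\le 1/18$\\
triakis icosahedron & $20[3]+12[10]^*$ & $\mu=7$, $t\le 11/225$\\
pentagonal icositetrahedron & $6[4]+8[3]+24[3]^*$ & $\mu=1$, $t=1/3$\\
pentagonal hexecontahedron\quad & $12[5]+20[3]+60[3]^*$\quad & $\mu=1$, $t\le 2/25$\\
\hline
rhombic dodecahedron & $6[4]+8[3]$ & never\\
rhombic triacontahedron & $12[5]+20[3]$ & never\\
deltoidal icositetrahedron & $6[4]+8[3]+12[4]$ & never\\
deltoidal hexecontahedron & $12[5]+20[3]+30[4]$ & never\\
disdyakis dodecahedron & $6[8]+8[6]+12[4]$ & never\\
disdyakis triacontahedron & $12[10]+20[6]+30[4]$ & never\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

\section{Results}
\setcounter{equation}{0}
\renewcommand{\theequation}{3.\arabic{equation}}

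\subsection{TH model}

The 24 faces of the TH are the triangles cut by the mirrors of $T_d$. Their corners are the six octahedral nodes (A) and the two tetrahedra (B and C) that make up the cube. By (d), every ground state is constant on each of A, B, and C. The ansatz of Ref.~\cite{Prestipino2} is therefore exact for this graph. Since the full point group exchanges B and C, a PSS is a condensate with $\rho_\B\ne\rho_\C$.

We focus on $3<\mu<6$, where the $t=0$ ground state is OCT+TET: A and one tetrahedron are filled, and $\Omega_0=12-10\mu$. Let
\be
\Delta=2t\,,\qquad g=\mu-2\,,\qquad u=\frac{2}{3}\mu-3\in(-1,1)\,.
\label{3-1}
\ee
Putting $\rho=(1+\cos\theta)/2$ with $0\le\theta\le\pi$, we have $E=3e+9-7\mu$ with
\ba
e&=&\cos\theta_\B\cos\theta_\C-\Delta\sin\theta_\B\sin\theta_\C+(\cos\theta_\A-u-1)(\cos\theta_\B+\cos\theta_\C)
\nonumber\\
&&-\,\Delta\sin\theta_\A(\sin\theta_\B+\sin\theta_\C)-g\cos\theta_\A\,.
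\label{3-2}
\ea
The key step is a change of variables. With $\theta_\pm=(\theta_\B\pm\theta_\C)/2$, define $s$ and $\xi$ by $s=\cos^2\theta_-$ and $\cos\theta_+=\xi\cos\theta_-$. Then
\ba
&&\cos\theta_\B+\cos\theta_\C=2\xi s\,,\qquad\sin\theta_\B+\sin\theta_\C=2\sqrt{s(1-\xi^2s)}\,,
\nonumber\\
&&\cos\theta_\B\cos\theta_\C=s(1+\xi^2)-1\,,\qquad\sin\theta_\B\sin\theta_\C=s(1-\xi^2)\,.
\label{3-3}
\ea
The pair $(s,\xi)$ ranges over the rectangle $[0,1]\times[-1,1]$. The side $s=0$ is OCT+TET, the side $s=1$ comprises the symmetric states, and $(\rho_\B-\rho_\C)^2=(1-s)(1-\xi^2s)$. After minimizing over $\theta_\A$ we obtain
\be
E-\Omega_0=3(X-Y)\,,\quad X=sb+g-2\xi s\,,\quad Y=\sqrt{(g-2\xi s)^2+4\Delta^2s(1-\xi^2s)}\,,
\label{3-4}
\ee
where
\be
b=1-\Delta+(1+\Delta)\xi^2-2u\xi=(1+\Delta)(\xi-\xi_0)^2+b_0\,,\quad\xi_0=\frac{u}{1+\Delta}\,,\quad b_0=\frac{1-\Delta^2-u^2}{1+\Delta}\,.
\label{3-5}
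\ee
Squaring, we find that $(X^2-Y^2)/s$ is {\em linear} in $s$:
\be
X^2-Y^2=s\big[(1-s)\,p(\xi)+s\,q(\xi)\big]\,,\quad p=2gb-4\Delta^2\,,\quad q=p+b^2-4\xi b+4\Delta^2\xi^2\,.
\label{3-6}
\ee

If OCT+TET is a ground state, then $X\ge Y\ge 0$, and the limits $s\to 0$ and $s\to 1$ give $p\ge 0$ and $q\ge 0$ on $[-1,1]$. Conversely, these two conditions imply $X^2\ge Y^2$ on the rectangle. As $X=g>0$ for $s=0$ and $Y>0$ for $s<1$, $X$ cannot change sign, and so $X\ge Y$ everywhere. The minimum of $p$ is at $\xi_0$, and it is non-negative when $gb_0\ge 2\Delta^2$. Using $1-u^2=(4/9)(\mu-3)(6-\mu)$, this reads
\be
(\mu-2)(\mu-3)(6-\mu)\ge 9t^2(\mu+4t)\,.
\label{3-7}
\ee
We have thus determined the lobe exactly: {\em for $3<\mu<6$, OCT+TET is a ground state if and only if (\ref{3-7}) holds and the quartic $q(\xi)$ is non-negative on $[-1,1]$.} The former condition expresses local stability, while the latter compares the solid with the symmetric states.

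Let $t_c(\mu)$ be the positive value of $t$ for which (\ref{3-7}) is an equality. We prove in Appendix A that, at $t=t_c(\mu)$, $q$ is strictly positive on $[-1,1]$ whenever
\be
3<\mu\le\frac{9}{2}\qquad{\rm or}\qquad\frac{23}{4}\le\mu<6\,.
\label{3-8}
\ee
In these ranges $X>Y$ for all $s>0$, so the two OCT+TET states are the only ground states at $t=t_c$. The same is true for $t<t_c$, since $E$ is non-increasing in $t$ while $\Omega_0$ is constant. For $t>t_c$ they are no longer ground states. By compactness, however, the ground states approach them as $t\downarrow t_c$. Just above $t_c$ they are therefore condensed, with $|\rho_\B-\rho_\C|$ close to 1. In other words, {\em in the ranges (\ref{3-8}) OCT+TET melts continuously into a PSS, exactly at $t=t_c(\mu)$.}

This is not merely a small-$t$ effect: the first range ends at $t_c(9/2)=(\sqrt{105}-5)/16\simeq 0.328$. Nor does it extend to the entire boundary, since for $\mu=21/4$ the transition is first-order (Appendix A).

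A point that is easily checked is $t=1/4$, $\mu=7/2$, where $\Omega_0=-23$. Here (\ref{3-7}) is violated ($15/8<81/32$), whereas
\be
36q=(9\xi^2-4\xi-1)^2+\frac{14}{9}(9\xi+4)^2+\frac{10}{9}>0\,.
\label{3-9}
\ee
As $X=2-2\xi/3+3\xi^2/2>0$ for $s=1$, all symmetric states lie above $-23$. On the other hand, $s=2/5$ and $\xi=-4/9$ (that is, $\rho_\B\simeq 0.78$ and $\rho_\C\simeq 0.04$) give $E\simeq-23.046$. The ground state at this point is a PSS.

For small $t$ the order parameter of the PSS can be given in closed form. Set $\mu=3+\kappa t^2$ or $\mu=6-\kappa t^2$, with $\kappa>0$ fixed. At $t=0$, $X-Y$ is equal to $s(1+\xi)^2-2\max(0,2\xi s-1)$ in the former case and to $s(1-\xi)^2$ in the latter. It is positive unless $s(1+\xi)=0$ or $s(1-\xi)=0$, respectively. This product then tends to zero for the ground states, and expanding $Y$ in (\ref{3-4}) gives
\be
\frac{E-\Omega_0}{t^2}=\frac{3s(1+\Delta)(\xi-\xi_0)^2}{t^2}+4(\kappa-3)s-s(1-s)\times\left\{\begin{array}{l}24/(1+2s)\\12/(2-s)\end{array}\right\}+o(1)\,.
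\label{3-10}
\ee
The first term is non-negative and vanishes for $\xi=\xi_0$. The rest is strictly convex in $s$, with a minimum where $\kappa=9/(1+2s)^2$ or $\kappa=6-6/(2-s)^2$. Therefore,
\be
\lim_{t\to 0}|\rho_\B-\rho_\C|=\left\{\begin{array}{ll}\frac{3}{2}\big(1-1/\sqrt{\kappa}\big)&\quad{\rm for}\ \mu=3+\kappa t^2\,,\ 1<\kappa<9\,;\\[4pt]\sqrt{6/(6-\kappa)}-1&\quad{\rm for}\ \mu=6-\kappa t^2\,,\ 0<\kappa<9/2\,.\end{array}\right.
\label{3-11}
\ee
In both windows the B-C imbalance takes every value between 0 and 1.

The convex term in (\ref{3-10}) comes from the A nodes, and its meaning is simple. An almost filled A node lets a particle move between two nodes of the same tetrahedron. It thereby supplies the cube, which has no supersolid of its own, with the analog of the second-neighbor hopping that stabilizes a supersolid on the square lattice~\cite{Chen}.

\subsection{PD model}

Following Ref.~\cite{Prestipino2}, we call A the 12 icosahedral nodes, B the 8 nodes of a cube inscribed in the dodecahedron, and C the other 12. Property (d) is of no help here, so we use (c).

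First we need $\Omega_0$. Put $\mu=3+m$ with $0\le m\le 3$, and split the energy of a Fock state among the twelve pentagons of the dodecahedron. Consider a pentagon with $k$ occupied nodes, $l$ edges occupied at both ends, and apex occupancy $x$. It contributes
\be
x(k-\mu)+\frac{l}{2}-\frac{\mu k}{3}\,,\qquad{\rm with}\quad l\ge 0,0,0,1,3,5\quad{\rm for}\quad k=0,\ldots,5\,.
\label{3-12}
\ee
For $x=1$ this is $-\mu+l/2-mk/3$, which is least for $k=2$ if $m\le 3/2$, and for $k=3$ if $m\ge 3/2$. For $x=0$ it is at least $-5/2-5m/3$, above the value $-3-5m/3$ given by $x=1$, $k=2$. The states ICO+CUB (A and B filled) and ICO+CCO (A and C filled) attain these minima on every pentagon. Hence $\Omega_0=24-20\mu$ for $3\le\mu\le 9/2$, and $\Omega_0=42-24\mu$ for $9/2\le\mu\le 6$.

Taking $f$ constant on A, B, and C, the form (\ref{2-4}) becomes
\be
Q=12\epsilon_\A f_\A^2+8\epsilon_\B f_\B^2+12(\epsilon_\C-t)f_\C^2-24t\,(2f_\A f_\B+3f_\A f_\C+2f_\B f_\C)\,.
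\label{3-13}
\ee
Its determinant is a positive multiple of
\be
{\cal D}=\epsilon_\A\epsilon_\B(\epsilon_\C-t)-6t^2(\epsilon_\A+\epsilon_\C-t)-9t^2\epsilon_\B-36t^3\,,
\label{3-14}
\ee
and the solid is unstable when ${\cal D}<0$. For ICO+CUB we have $(\epsilon_\A,\epsilon_\B,\epsilon_\C)=(\mu-2,\mu-3,5-\mu)$, and for ICO+CCO we have $(\mu-3,6-\mu,\mu-4)$. Substitution gives
\ba
\mu=3+m\,,\ m=9t^2\,:&&\quad{\cal D}=-39t^3-m^2t-m^3\,;
\nonumber\\
\mu=6-m\,,\ m=5t^2\,:&&\quad{\cal D}=-t^2\big[45t+m(22-5m-5t)\big]\,.
\label{3-15}
\ea
In Appendix B we show that $\Omega_{\rm s}>\Omega_0$ on the first curve for $0<t\le 1/10$, and on the second for $0<t\le 1/40$. On these arcs ${\cal D}<0$. By (c), {\em each arc lies inside an open region where all ground states of the PD model are PSS.} Both regions are absent from the phase diagram of Ref.~\cite{Prestipino2}.

\subsection{The other Catalan solids}

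The six graphs in the lower part of Table I are covered by (d), with $W$ equal to the whole point group, $O_h$ or $I_h$. The edges of the two disdyakis solids are all the sides of the mirror triangles. The edges of the two deltoidal solids are the sides that end on a twofold axis. The edges of the two rhombic solids are the remaining sides, and in this case the twofold axes carry no node. For all $t>0$ and $\mu$, every ground state of these six models is therefore symmetric.

For four of the five remaining graphs we use (c) in a simple form. Suppose that, at some $\mu$, a Fock state of energy $\Omega_0$ has a node with $\epsilon_i=0$. It is then unstable for every $t>0$. Suppose further that at $t=0$ the symmetric states lie at least $\delta>0$ above $\Omega_0$. Since $2t\phi_i\phi_j\le t/2$, we have $\Omega_{\rm s}\ge\Omega_0+\delta-Lt/2$, and the ground states are PSS for
\be
0<t\le\frac{2\delta}{L}\,.
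\label{3-16}
\ee
Appendix C establishes the hypotheses with the following values:
\begin{center}
\begin{tabular}{lccc}
 & \quad$\mu$\quad & \quad$\delta$\quad & \quad$L$\quad\\
\hline
triakis tetrahedron & 4 & $1/3$ & 18\\
triakis octahedron & 6 & 1 & 36\\
triakis icosahedron & 7 & $11/5$ & 90\\
pentagonal hexecontahedron & 1 & 6 & 150\\
\end{tabular}
\end{center}
The last graph is the pentagonal icositetrahedron, for which we verify (c) directly at $t=1/3$ and $\mu=1$, again in Appendix C. A PSS region thus exists for precisely the seven graphs with a starred class in Table I. This completes the proof of the statement in the Introduction.

\subsection{A limit where the DA is exact}

A finite system has no true phases, so one may wonder whether the PSS belongs only to the approximation. To obtain a thermodynamic limit on the same polyhedron, replace each node by $K$ hard-core traps. Couple each trap to all those of the adjacent nodes, with strengths $t/K$ and $V/K$. If $A_i$ and $N_i$ are the sums of the annihilation and number operators at node $i$, the Hamiltonian is
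\be
H_K=\frac{1}{K}\sum_{\langle i,j\rangle}\Big[N_iN_j-t\big(A_i^\dagger A_j+A_j^\dagger A_i\big)\Big]-\mu\sum_iN_i\,,
\label{3-17}
\ee
which is (\ref{2-1}) for $K=1$. In an {\em exact} ground state of $H_K$, we measure phase coherence and spontaneous crystalline order by
\be
{\cal G}_K=\min_{i\ne j}\frac{{\rm Re}\,\langle A_i^\dagger A_j\rangle}{K^2}\,,\qquad{\cal C}_K=\sum_{i,j\ {\rm equivalent}}\frac{\langle(N_i-N_j)^2\rangle}{K^2}\,.
\label{3-18}
\ee
Using Lieb's treatment of the classical limit of quantum spins~\cite{Lieb}, we show in Appendix D that the classification survives. {\em Wherever all DA ground states are PSS, both ${\cal G}_K$ and ${\cal C}_K$ stay bounded away from zero as $K\to\infty$. On the six graphs in the lower part of Table I, ${\cal C}_K\to 0$ for all $t>0$ and $\mu$.}

\section{Conclusions}

On a semiregular graph the density of a condensate can be uneven for two reasons: because the nodes are inequivalent, or because the particles order. The first effect is present on every Catalan solid. We have proved that the second occurs on exactly seven of them, those where equivalent nodes can be neighbors. The phase diagrams of the TH and PD models must accordingly be supplemented with proper supersolids. For the TH we have found the OCT+TET lobe exactly, and shown that along the lower half of its boundary, and part of the upper half, the solid melts continuously on the curve $(\mu-2V)(\mu-3V)(6V-\mu)=9t^2(\mu+4t)$.

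Some questions are left open. We have not located the outer boundary of the PSS regions at finite $t$. Apart from the TH, we have determined neither the residual symmetry of the PSS nor the order of the transitions into it. Our criterion is a statement on Catalan solids and does not hold for all graphs, as the cube shows~\cite{Prestipino1}. Lastly, our results on the exact ground state concern large $K$. With one trap per node, quantum fluctuations may well hide the narrower PSS regions. The TH near $t=V/4$ and $\mu=7V/2$ would be a natural place to study how the order builds up with $K$.

\appendix
\section{Sign of $q$ on the line $t=t_c(\mu)$}
\renewcommand{\theequation}{A.\arabic{equation}}

On this line $b_0=2\Delta^2/g>0$. With $D=(1+\Delta)(\xi-\xi_0)^2$, we have $b=D+b_0$, $p=2gD$, and
\be
q=2gD+b^2-4\xi b+4\Delta^2\xi^2\,.
\label{a-1}
\ee
For $\xi\le 0$ this gives $q\ge b^2>0$. We then take $0<\xi\le 1$.

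For $3<\mu\le 9/2$, put $v=-u\in[0,1)$, so that $2g=5-3v$. Since $v\ge v\xi$,
\be
D=\frac{[(1+\Delta)\xi+v]^2}{1+\Delta}\ge(1+v)\xi^2\,,\qquad 2gD\ge\big[4+(1-v)(1+3v)\big]\xi^2\ge 4\xi^2\,.
\label{a-2}
\ee
It follows that $q\ge(b-2\xi)^2+4\Delta^2\xi^2>0$.

For $23/4\le\mu<6$ we have $g\ge 15/4$ and $u\ge 5/6$. The left-hand side of (\ref{3-7}) is decreasing in this range, hence at most $165/64$, which implies $t_c<0.21$. Therefore $b_0<0.1$ and $d\equiv\xi_0-2/g>0.05$. With $y=2/g-\xi$, Eq.~(\ref{a-1}) can be rewritten as
\be
q=D\,(2g-4\xi+D+2b_0)+b_0^2-2gb_0\,\xi y\,.
\label{a-3}
\ee
If $y\le 0$, no term is negative and $q\ge b_0^2>0$. If $y>0$, then $g\xi<2$, $2g-4\xi>5$, and $D\ge(y+d)^2\ge 4dy$. Hence $q>4y(5d-b_0)>0$.

For $\mu=21/4$, instead, $0.30<t_c<0.31$, so that $0.308<\xi_0<0.313$ and $b_0<0.24$. Then
\be
q(\xi_0)=b_0\big(b_0-4\xi_0+2g\xi_0^2\big)<b_0\,(0.24-1.23+0.64)<0\,.
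\label{a-4}
\ee
The lobe thus ends at some $t<t_c$, where $p$ is still strictly positive. By (\ref{3-6}), the states that take over have $s$ bounded away from zero, and the transition is first-order.

\section{Symmetric states of the PD model}
\renewcommand{\theequation}{B.\arabic{equation}}

Let $\rho$ be the common density of the dodecahedral nodes, $\phi^2=\rho(1-\rho)$, and $x=\mu-5\rho$. Minimizing over $\rho_\A$ with (\ref{2-3}), we get
\be
E=30\rho^2-60t\phi^2+(60-20\mu)\rho-12\mu-6\Gamma\,,\qquad\Gamma=\sqrt{x^2+100t^2\phi^2}-x\,.
\label{b-1}
\ee
We shall use $\Gamma\le 50t^2\phi^2/x$, valid for $x>0$, and $\Gamma\le 2\max(0,-x)+5t$, which always holds.

Take $\mu=3+m$ with $m=9t^2$ and $t\le 1/10$. Then
\be
E-\Omega_0=30\rho^2-60t\phi^2-20m\rho+8m-6\Gamma\,.
\label{b-2}
\ee
For $\rho\le 2/5$ we have $(1-\rho)/x\le 3/5$, hence $\Gamma\le 30t^2\rho$ and
\be
E-\Omega_0\ge 30(1+2t)\rho^2-60t(1+6t)\rho+72t^2\ge t^2\left[72-\frac{30(1+6t)^2}{1+2t}\right]\ge 8t^2\,.
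\label{b-3}
\ee
For $\rho\ge 2/5$, the second bound on $\Gamma$ and $\phi^2\le 1/4$ give
\be
E-\Omega_0\ge\min\big\{30\rho^2-20m\rho+8m\,,\ 6+30(1-\rho)^2+20m(1-\rho)\big\}-45t\,.
\label{b-4}
\ee
The first entry increases with $\rho$ and equals $24/5$ at $\rho=2/5$, while the second is at least 6. Hence $E-\Omega_0\ge 24/5-45t>0$.

Now take $\mu=6-m$ with $m=5t^2$ and $t\le 1/40$. In terms of $\eta=1-\rho$,
\be
E-\Omega_0=30\eta^2-60t\phi^2-20m\eta+8m-6\Gamma\,.
\label{b-5}
\ee
Here $x\ge 1-m\ge 319/320$, so that $6\Gamma\le 301t^2\eta$. We conclude that
\be
E-\Omega_0\ge 30(1+2t)\eta^2-(60t+401t^2)\eta+40t^2\ge t^2\left[40-\frac{(60+401t)^2}{120(1+2t)}\right]>t^2\,.
\label{b-6}
\ee

\section{Triakis and pentagonal graphs}
\renewcommand{\theequation}{C.\arabic{equation}}

A triakis graph is a Platonic graph with triangular faces and coordination $z$, with an apex added on each face. For $t=0$ and $\mu>3$, filling an apex always lowers $E$. All apices are then filled, both in the best Fock state and in the best symmetric state. Up to a common constant, the energy of a Fock state is $l-(\mu-z)k$, where $k$ is the number of occupied Platonic nodes and $l$ the number of edges between them.

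{\em Triakis tetrahedron}, $\mu=4$. The minimum of $k(k-1)/2-k$ is $-1$. It is attained for both $k=1$ and $k=2$, so that a particle can be added at no cost. Symmetric states have energy $6\rho^2-4\rho\ge-2/3$. Thus $\delta=1/3$.

{\em Triakis octahedron}, $\mu=6$. If $k_1,k_2,k_3\in[0,2]$ are the occupancies of the three antipodal pairs, the energy is $k_1k_2+k_1k_3+k_2k_3-2(k_1+k_2+k_3)$. This is affine in each variable, and inspection of the corners gives the minimum $-4$. It is attained by filling one pair, after which a third particle costs nothing. Symmetric states have energy $12\rho^2-12\rho\ge-3$. Thus $\delta=1$.

{\em Triakis icosahedron}, $\mu=7$. The number of edges with exactly one occupied end is $5k-2l$. Each of the 20 faces contains at most two such edges, so $5k-2l\le 20$. For $k\ge 5$ this gives $l-2k\ge k/2-10$, and hence $l-2k\ge-7$. For $k\le 3$ we have $l-2k\ge-6$. For $k=4$, the case $l=0$ would require exactly one occupied node on each face. Occupancies would then alternate along the five neighbors of an empty node, which is impossible. The minimum is therefore $-7$. It is attained by filling the five neighbors of one node together with the antipode of that node, and any of those five particles can be removed at no cost. Symmetric states have energy $30\rho^2-24\rho\ge-24/5$. Thus $\delta=11/5$.

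The two pentagonal graphs are built from the cube and the dodecahedron as follows. Put a node of type $\alpha$ at the center of each face, a node of type $\beta$ at each vertex, and two nodes of type $\gamma$ along each edge. Then walk counterclockwise around each face, and join its center to the first $\gamma$ node met on each edge. The three types are the classes of equivalent nodes, and each $\gamma$ node has one neighbor of each type. For $\mu=1$, emptying a node that has an occupied neighbor does not raise the energy of a Fock state. Hence $-\Omega_0$ is the maximum size $k=k_\alpha+k_\beta+k_\gamma$ of a set of mutually non-adjacent nodes. Any such set has at most two nodes on each pentagonal face.

{\em Pentagonal hexecontahedron}, $\mu=1$. Counting over the 60 faces gives $3k+2k_\alpha\le 120$. Moreover, the boundary of each face of the dodecahedron is a cycle of 15 nodes. It holds at most 7 nodes of the set, and at most 5 if its center is in the set, for then only five disjoint edges remain available. Thus $3k_\beta+2k_\gamma\le 84-2k_\alpha$. Adding $k_\gamma\le 30$ yields $3k\le 114+k_\alpha$. The two bounds together give $9k\le 348$, i.e., $k\le 38$.

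This value is attained by filling the eight $\beta$ nodes of an inscribed cube and, on each of the 30 edges, one $\gamma$ node not adjacent to them. On the six edges with both ends empty, the empty $\gamma$ node has exactly one occupied neighbor, hence $\epsilon=0$. At $t=0$ a symmetric state has energy
\be
30\rho_\gamma^2+60\rho_\gamma(\rho_\alpha+\rho_\beta-1)-12\rho_\alpha-20\rho_\beta\ge-32\,,
\label{c-1}
\ee
as is seen by setting $\rho_\alpha$ and $\rho_\beta$ to 0 or 1. Thus $\delta=6$.

{\em Pentagonal icositetrahedron}, $\mu=1$ and $t=1/3$. Counting over the 24 faces gives $3k\le 48$. The value $k=16$ is attained by filling the four $\beta$ nodes of one tetrahedron and the twelve $\gamma$ nodes adjacent to the other, so $\Omega_0=-16$. In this state $\epsilon=2$ on the empty $\beta$ nodes, and $\epsilon=1$ on all other nodes. Choose $f=4/3$ on the $\alpha$ nodes, $f=1/2$ on the empty $\beta$ nodes, and $f=1$ elsewhere. Then
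\be
Q=\Big(\frac{32}{3}+2+28\Big)-\frac{2}{3}\,(32+6+12+12)=-\frac{2}{3}\,,
\label{c-2}
\ee
and the state is unstable. For a symmetric state with $\rho_\gamma=\rho$, minimizing over $\rho_\alpha$ and $\rho_\beta$ with (\ref{2-3}) gives
\be
E+16=20\rho^2-8\rho+9-\sqrt{80\rho^2-32\rho+16}-\sqrt{80\rho^2-8\rho+9}\,.
\label{c-3}
\ee
By concavity, the two roots add up to at most $\sqrt{320\rho^2-80\rho+50}$. Since $20\rho^2-8\rho+9>0$ and
\be
(20\rho^2-8\rho+9)^2-(320\rho^2-80\rho+50)=(20\rho^2-8\rho-1)^2+20(2\rho-1)^2+10>0\,,
\label{c-4}
\ee
we obtain $\Omega_{\rm s}>\Omega_0$, and (c) applies.

\section{Exact ground states for large $K$}
\renewcommand{\theequation}{D.\arabic{equation}}

In spin language~\cite{Matsubara}, $A_i=S_i^-$ and $N_i=S_i^z+K/2$, where ${\bf S}_i$ is the total spin of the $K$ traps at node $i$. The Hilbert space is a direct sum of products of irreducible spins $S_i\le K/2$, and $H_K$ and the observables in (\ref{3-18}) preserve each summand. For a spin $S$, let $|{\bf n}\rangle$ be the coherent state along the unit vector ${\bf n}$. The operators $1$, ${\bf S}$, and $(S^z)^2$ can be written as $\frac{2S+1}{4\pi}\int{\rm d}{\bf n}\,h({\bf n})|{\bf n}\rangle\langle{\bf n}|$ with, respectively~\cite{Lieb},
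\be
h=1\,,\qquad h=(S+1)\,{\bf n}\,,\qquad h=(S+1)\Big(S+\frac{3}{2}\Big)n_z^2-\frac{S+1}{2}\,.
\label{d-1}
\ee
Through its diagonal coherent-state elements, any state thus defines a probability measure $P_K$ on the vectors $\bm{\sigma}_i=S_i{\bf n}_i/K$, each lying in the ball of radius $1/2$. Put $\rho_i=\sigma_i^z+1/2$ and $\phi_i=\sigma_i^x-i\sigma_i^y$. Up to errors $O(1/K)$, uniform in the state, the quantities $\langle H_K\rangle/K$, $\langle A_i^\dagger A_j\rangle/K^2$ (for $i\ne j$), and $\langle(N_i-N_j)^2\rangle/K^2$ are the $P_K$-averages of $E$, $\phi_i^*\phi_j$, and $(\rho_i-\rho_j)^2$. Here $E$ is (\ref{2-2}) with $\phi_i\phi_j$ replaced by ${\rm Re}\,\phi_i^*\phi_j$.

Since $E$ is affine in each $\bm{\sigma}_i$, its minimum on the product of balls is attained on the spheres, and equals $\Omega$. In fact every minimizer lies on the spheres. Otherwise we could push the interior vectors to the surface one at a time, at no cost. For the last of them both poles would be optimal, in contradiction with (b). The minimizers thus have the densities of the DA ground states and, if condensed, a common phase on all nodes.

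Placing all traps of each node in the optimal one-site state gives $\langle H_K\rangle=K\Omega$. For an exact ground state, the $P_K$-average of the non-negative function $E-\Omega$ is therefore $O(1/K)$. Every limit point of the measures $P_K$ is then supported on the compact set of minimizers. If these are all PSS, the continuous functions ${\rm Re}\,\phi_i^*\phi_j$ and $\sum_{i,j\ {\rm equivalent}}(\rho_i-\rho_j)^2$ have positive minima on that set, and ${\cal G}_K$ and ${\cal C}_K$ stay away from zero. If they are all symmetric, the latter function vanishes there, and ${\cal C}_K\to 0$.

\end{document}
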